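\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\vep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[A short proof of a zero-one law]{A short proof of the zero-one law
for edge probabilities decaying with distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Join the points $i,j$ of $\{1,\ldots,n\}$ independently with probability
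$|i-j|^{-\alpha}$, where $0<\alpha<1$ is irrational. We give a short,
self-contained proof of Shelah's theorem that this random graph obeys the
first order zero-one law. The proof allows any probability at distance one,
and probabilities $d^{-\alpha+o(1)}$ at large distances $d$.
\end{abstract}

\maketitle

\section{Introduction}

Spencer's book \cite{Sp} is a general reference for zero-one laws. Our
setting is that of {\L}uczak and Shelah \cite{LuSh}. Given probabilities
$p_1,p_2,\ldots$, let $G_n$ be the graph on $[n]=\{1,\ldots,n\}$ in which each
pair $\{i,j\}$ is an edge with probability $p_{|i-j|}$, independently of the
other pairs. Sentences may mention adjacency and equality only.

Shelah and Spencer \cite{ShSp} proved the zero-one law when all edges have the
same probability $n^{-\alpha}$, with $\alpha$ irrational. Baldwin and Shelah
\cite{BlSh} gave a model theoretic proof. In \cite{ShI,ShII} Shelah proved the
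law for $G_n$ with $p_d=d^{-\alpha}$ for $d\ge2$ and $p_1=p_2$. We know of no
other proof of that result. It is a special case of the following theorem, as
is the variant with $p_1=1$.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ be irrational. Assume that $0\le p_1\le1$, that $0<p_d<1$
for $d\ge2$, and that $p_d=d^{-\alpha+o(1)}$ as $d\to\infty$. Then for every
first order sentence $\varphi$, $\Prob(G_n\models\varphi)$ tends to $0$ or to
$1$. The limit depends only on $\varphi$ and $\alpha$.
\end{theorem}

Shelah also proves a convergence law for $G_n$ expanded by the successor
relation. That separate result is not treated here.

What makes $G_n$ harder than the graph of \cite{ShSp} is that every finite
graph occurs in it, on some short interval. The closure of a tuple, that is,
the set of vertices tightly attached to it, therefore has no bounded size. We
keep Shelah's plan for dealing with this. One reduces a formula about $\bar a$
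to a statement about the closure of $\bar a$. To pass a quantifier, one
presents a closure as a free amalgam over a bounded set, and replaces one side
by an equivalent graph from a finite list \cite{ShI}. Giving a weight to a
partition into clusters is also his idea \cite{ShII}. Rigid, safe and generic
extensions go back to \cite{ShSp}; see also \cite{Sp,BlSh}.

The saving comes from three changes.
\begin{enumerate}
\item[(A)] We define the closure by one inequality on partitions, rather than
by counting embeddings in $G_n$. No definitions have to be reconciled, and we
never need to prove that closures in $G_n$ are small.
\item[(B)] The bounded base of the amalgam comes from a partition of maximum
weight and the pigeonhole principle (Lemma \ref{base}). This works in every
finite graph. It replaces the niceness conditions of \cite{ShI} and the
``finite compactness'' of \cite{ShII}.
\item[(C)] We build extensions on two scales only: distances are bounded or
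$n^{1-o(1)}$. All other scales are absorbed in one convergent sum (Lemma
\ref{sum}). After that, two moments and Harris's inequality suffice.
\end{enumerate}
The inequality in (A) is the one familiar from tree packing \cite{NW,Tu} and
from the strength of a network \cite{Cu}. Lemma \ref{sum} is a discrete form
of power counting for Feynman integrals \cite{We}, and sorting the edges by
length in its proof follows Hepp \cite{He}. No theorem from these five papers
is used.

In \S2 we define the closure and prove (B). In \S3 we state extension axioms
and show that they decide every sentence. Neither section involves
probability. In \S4 we verify the axioms in $G_n$. The only results quoted are
textbook ones, stated in Facts \ref{games} and \ref{tools}.

\begin{notation}\
\begin{itemize}
\item Graphs are finite and may be empty. Subgraphs need not be induced. An
embedding is an isomorphism onto an induced subgraph.
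\item $V(F)$ is the vertex set of $F$, and $|F|=|V(F)|$.
\item $G[X]$ is the subgraph induced on $X$. We often write just $X$ for it.
An edge is \emph{inside} $X$ if both its ends are in $X$.
\item A tuple $\bar a$ also stands for the set of its entries.
\item $(G,\bar a)\equiv_q(G',\bar a')$ means that the two tuples satisfy the
same formulas of quantifier depth at most $q$.
\item $k$ and $t$ are positive integers, and $\alpha\in(0,1)$ is a fixed
irrational.
\end{itemize}
\end{notation}

\section{Weights and closure}

A cluster of bounded diameter has about $n$ positions in $[n]$, and an edge
between distant clusters has probability about $n^{-\alpha}$. This is the
reason for the weight below.

\begin{definition}\label{weight}
Let $F$ be a graph and $S$ any set.
\begin{enumerate}
\item A \emph{partition $P$ of $F$ over $S$} divides $V(F)$ into a
\emph{root}, which contains $S\cap V(F)$ and may be empty, and $r(P)\ge0$
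nonempty \emph{blocks}. The root and the blocks are its \emph{parts}. An edge
is \emph{crossing} if its ends lie in different parts, and $e(P)$ is the
number of crossing edges. The \emph{weight} of $P$ is
\[ w(P)=r(P)-\alpha\,e(P). \]
To restrict $P$ to a subgraph, intersect each part with it and discard the
empty blocks.
\item For $\beta>0$, $F$ is \emph{$\beta$-rigid over $S$} if
$r(P)\le\beta e(P)$ for every partition $P$ of $F$ over $S$. \emph{Rigid}
means $\alpha$-rigid.
\item $P$ is \emph{safe} if, for every nonempty set of blocks, the restriction
of $P$ to the graph induced on the root and these blocks has positive weight.
A graph is \emph{safe over $A$} if it has a safe partition with root $A$.
\end{enumerate}
\end{definition}

\begin{fact}\label{basic}\
\begin{enumerate}
\item The restriction of a safe partition to any subgraph is safe.
\item Whether $F$ is $\beta$-rigid over $S$ depends on $S$ only through
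$S\cap V(F)$. The property survives enlarging $S$, adding vertices of $S$ to
$F$, adding edges between vertices of $F$, deleting edges inside $S$, and
passing to a component. It implies that every component of $F$ meets $S$.
\item If $F$ is $\beta$-rigid over $S$ and $F'$ is $\beta$-rigid over
$S\cup V(F)$, then $F\cup F'$ is $\beta$-rigid over $S$. In particular, unions
preserve $\beta$-rigidity over $S$.
\item For every $k$ there is $\beta_k\in(0,\alpha)$ such that if $|F|\le k$
and $F$ is rigid over $S$, then $F$ is $\beta_k$-rigid over $S$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) A set of surviving blocks can only lose crossing edges.

(2) A partition of a component extends to $F$ by putting all other vertices in
the root. A component missing $S$ could serve as the only block, with no
crossing edge. The remaining assertions are immediate.

(3) Take a partition of $F\cup F'$ over $S$. The number of blocks meeting $F$
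is at most $\beta$ times the number of crossing edges in $F$. Move these
blocks into the root and restrict to $F'$. This gives a partition over
$S\cup V(F)$, so the number of remaining blocks is at most $\beta$ times the
number of crossing edges not in $F$. Add the two bounds.

(4) Only finitely many ratios $r(P)/e(P)$ arise from graphs with at most $k$
vertices, and none equals $\alpha$.
\end{proof}

\begin{definition}
For $S\subseteq V(G)$, let $\cl^k(S)$ be the union of the sets $V(F)$, where
$F$ ranges over the subgraphs of $G$ that are rigid over $S$ and have
$|F|\le k$.
\end{definition}

\begin{fact}\label{closure}\
\begin{enumerate}
\item $\cl^k(S)$ contains $S$ and increases with $k$ and $S$. Also
$\cl^k(\emptyset)=\emptyset$.
\item $\cl^k(\cl^t(S))\subseteq\cl^{kt}(S)$.
\item For each length of $\bar x$, one formula of depth $k$ expresses
$y\in\cl^k(\bar x)$ in all graphs. If $\cl^k(\bar a)\subseteq N\subseteq V(G)$,
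then $\cl^k(\bar a)$ is the same in $G[N]$ as in $G$.
\item If $\cl^k(\bar a)\subseteq N\subseteq V(G)$ and
$\cl^k(\bar a')\subseteq N'\subseteq V(G')$, then
\[ (N,\bar a)\equiv_{q+k}(N',\bar a')\quad\Longrightarrow\quad
(\cl^k(\bar a),\bar a)\equiv_q(\cl^k(\bar a'),\bar a'). \]
\end{enumerate}
\end{fact}

\begin{proof}
(1) follows from \ref{basic}(2). For (2), let $F$ be rigid over $\cl^t(S)$
with $|F|\le k$. Cover each vertex of $F$ that lies in $\cl^t(S)$ by a
subgraph with at most $t$ vertices which is rigid over $S$. The union of these
with $F$ has at most $kt$ vertices, and is rigid over $S$ by \ref{basic}(3).

The formula in (3) says that there are $z_1,\ldots,z_k$, not necessarily
distinct, which include $y$ and induce a graph rigid over $\bar x$. All such
witnesses lie in $\cl^k(\bar x)$. For (4), relativize quantifiers to this
formula.
\end{proof}

\begin{definition}
A \emph{$k$-splitting} of $X\subseteq V(G)$ is a pair $(A,B)$ of disjoint sets
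such that
\begin{enumerate}
\item[(a)] $A\subseteq X\subseteq A\cup B\subseteq\cl^k(X)$,
\item[(b)] $G[A\cup B]$ is safe over $A$,
\item[(c)] no edge joins $B$ to $\cl^k(X)\setminus(A\cup B)$.
\end{enumerate}
A graph is the \emph{free amalgam} of two induced subgraphs over $A$ if their
common vertices form $A$, and each vertex and each edge belongs to one of
them.
\end{definition}

\begin{claim}\label{amalgam}
If $(A,B)$ is a $k$-splitting of $X$, then $\cl^k(X)$ is the free amalgam of
$\cl^k(A)$ and $A\cup B$ over $A$.
\end{claim}

\begin{proof}
Let $N=\cl^k(X)$. By (c) it suffices to show that $\cl^k(A)=N\setminus B$.

By (c), a safe partition of $A\cup B$ with root $A$ stays safe when the rest
of $N$ is added to its root. Its restriction to a subgraph meeting $B$ has
positive weight, so no such subgraph of $G[N]$ is rigid over $A$. As
$\cl^k(A)\subseteq N$, we get $\cl^k(A)\subseteq N\setminus B$.

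Conversely, let $F$ be a subgraph that is rigid over $X$, with $|F|\le k$.
Then $V(F)\subseteq N$. A partition of $F-B$ over $A$ becomes a partition of
$F$ over $X$ when $V(F)\cap B$ is added to the root, and by (c) it gains no
crossing edge. Hence $F-B$ is rigid over $A$, and
$V(F)\setminus B\subseteq\cl^k(A)$.
\end{proof}

\begin{lemma}\label{base}
For all $k$ and $\ell\ge0$ there is $t$ with the following property. For every
graph $G$, every $\ell$-tuple $\bar a$ in $G$ and every vertex $b$, some set
$X\supseteq\bar ab$ has a $k$-splitting $(A,B)$ with
\[ \bar a\subseteq A\subseteq\cl^t(\bar a)\quad\text{and}\quad|A|\le t. \]
\end{lemma}

\begin{proof}
Let $\beta=\beta_{2k}$ and fix an integer $m>1/(\alpha-\beta)$. We define sets
$\bar ab=X_0\subseteq X_1\subseteq\cdots\subseteq X_m$. A \emph{link over
$X_i$} between distinct $u,v\in X_i$ is a subgraph of $G$ with at most $2k$
vertices, rigid over $X_i$, which contains a path from $u$ to $v$ with no edge
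inside $X_i$. For each pair that has a link, choose one. Obtain $X_{i+1}$ by
adding the vertices of the chosen links to $X_i$.

Since $|X_{i+1}|\le|X_i|+2k|X_i|^2$, we have $|X_m|\le t$ for some
$t=t(k,\ell)$. By \ref{basic}(2)--(4), $G[X_m]$ is $\beta$-rigid over
$\bar ab$. Let $P$ be a partition of $G[X_m]$ \emph{over $\bar a$} of maximum
weight, and let $R$ be its root.
\begin{enumerate}
\item[$(*)_1$] $P$ is safe and $R\subseteq\cl^t(\bar a)$.
\end{enumerate}
Moving a nonempty set of blocks into the root subtracts from $w(P)$ exactly
the weight considered in \ref{weight}(3). That weight is therefore
nonnegative, and it is nonzero because $\alpha$ is irrational. Next, a
partition $Q$ of $G[R]$ over $\bar a$, together with the blocks of $P$, gives
a partition of weight $w(Q)+w(P)$. So $w(Q)\le0$, and $G[R]$ is rigid over
$\bar a$.
\begin{enumerate}
\item[$(*)_2$] For some $i<m$, any two vertices with a link over $X_i$ lie in
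the same part of $P$.
\end{enumerate}
Comparison with the partition that has no blocks gives $w(P)\ge0$. Moving the
block of $b$, if there is one, into the root gives a partition over $\bar ab$.
Hence
\[ \alpha\,e(P)\le r(P)\le1+\beta\,e(P), \]
and so $e(P)<m$. Thus for some $i<m$, every crossing edge inside $X_{i+1}$ is
already inside $X_i$. The path in a chosen link over $X_i$ then has no
crossing edge, which proves $(*)_2$.

Put $X=X_i$, $A=X\cap R$ and $N=\cl^k(X)$. Each $v\in N$ lies in a subgraph
$F_v$ that is rigid over $X$, with $|F_v|\le k$. By \ref{basic}(2) we can
follow a path in $F_v$ from $v$ until it first meets $X$, say at $v^*$. So
$v^*=v$ for $v\in X$. Restrict $P$ to $X$, and extend this restriction to $N$
by putting each $v$ in the part of $v^*$.

Let $uv$ be an edge of $G[N]$ that is not inside $X$. If $u^*\ne v^*$, then
$F_u\cup F_v$ with the edge $uv$ added is a link over $X$ between $u^*$ and
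$v^*$. So in either case $uv$ is not crossing, by $(*)_2$. The extension to $N$
thus has no new block and no new crossing edge, and is safe by $(*)_1$ and
\ref{basic}(1).

Let $B$ be the union of its blocks. An edge from $B$ to $N\setminus B$ is
crossing, so it lies inside $X$ and ends in $A$. Hence $(A,B)$ is a
$k$-splitting of $X$. Finally $\bar a\subseteq A\subseteq R\subseteq
\cl^t(\bar a)$ and $|A|\le t$.
\end{proof}

\section{Eliminating quantifiers down to the closure}

Lemma \ref{base} describes how a new vertex can sit over a tuple. The axioms
below say that every such description is realized.

\begin{definition}
Let $H$ be safe over $A$, and let $B=V(H)\setminus A$. A graph $G$ satisfies
the \emph{extension axiom} $\Ext_k(H,A)$ if every embedding of $H[A]$ into $G$
extends to an embedding $g$ of $H$ such that $(g(A),g(B))$ is a $k$-splitting
of the range of $g$.
\end{definition}

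\begin{fact}\label{games}\
\begin{enumerate}
\item For tuples of a given length, $\equiv_q$ has finitely many classes.
\item If $(G,\bar a)\equiv_{q+t}(G',\bar a')$, then for every $\bar d$ in $G$
of length at most $t$ there is $\bar d'$ with
$(G,\bar a\bar d)\equiv_q(G',\bar a'\bar d')$.
\item Let $G$ be the free amalgam of $G_1,G_2$ over $\bar c$, and let $G'$ be
that of $G_1',G_2'$ over $\bar c'$. If $(G_1,\bar c)\equiv_q(G_1',\bar c')$ and
$(G_2,\bar cb)\equiv_q(G_2',\bar c'b')$, then
$(G,\bar cb)\equiv_q(G',\bar c'b')$.
\end{enumerate}
\end{fact}

These belong to the standard theory of the Ehrenfeucht--Fra\"{\i}ss\'e game
\cite{EF}. In (3) the second player answers each move by her winning strategy
for the side on which it was made.

\begin{mainlemma}\label{qe}
For every formula $\varphi(\bar x)$ there are $k_\varphi$, $q_\varphi$ and a
finite set $\Sigma_\varphi$ of extension axioms such that the following holds.
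If $G$ and $G'$ satisfy $\Sigma_\varphi$, and $\bar a$ in $G$ and $\bar a'$ in
$G'$ satisfy
\[ (\cl^{k_\varphi}(\bar a),\bar a)\equiv_{q_\varphi}
(\cl^{k_\varphi}(\bar a'),\bar a'), \]
then $G\models\varphi(\bar a)$ if and only if $G'\models\varphi(\bar a')$.
\end{mainlemma}

\begin{proof}
We use induction on $\varphi$.

\smallskip\noindent\emph{Case 1: $\varphi$ is atomic.} Take $k_\varphi=1$,
$q_\varphi=0$ and no axioms.

\smallskip\noindent\emph{Case 2: $\varphi$ is a Boolean combination of
formulas $\psi_i$.} By \ref{closure}(4) we may take
$k_\varphi=\max k_{\psi_i}$, $q_\varphi=\max(q_{\psi_i}+k_{\psi_i})$ and
$\Sigma_\varphi=\bigcup\Sigma_{\psi_i}$.

\smallskip\noindent\emph{Case 3: $\varphi=\exists y\,\psi(\bar x,y)$.} Write
$k=k_\psi$ and $q=q_\psi$. Let $\ell$ be the length of $\bar x$, take $t$ from
Lemma \ref{base}, and put
\[ k_\varphi=kt,\qquad q_\varphi=q+2k+2t. \]
Consider all $(H,\bar cb)$ in which $\bar c$ has length at most $\ell+t$, $H$
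is safe over $\bar c$, and $b\in V(H)$. They fall into finitely many
$\equiv_{q+k}$-classes. Choose one representative of each class among them.
Let $\Sigma_\varphi$ consist of $\Sigma_\psi$ and the axioms
$\Ext_k(H,\bar c)$ for the representatives.

Let $G,G',\bar a,\bar a'$ be as in the statement, and suppose
$G\models\psi(\bar a,b)$. By symmetry it suffices to find $b'$ with
$G'\models\psi(\bar a',b')$. Take $X,A,B$ from Lemma \ref{base}, and list $A$
as $\bar c=\bar a\bar d$ with $\bar d$ of length at most $t$. We match the two
sides of the amalgam $\cl^k(X)$ in turn.

By \ref{games}(2) there is $\bar c'=\bar a'\bar d'$ with
\[ (\cl^{kt}(\bar a),\bar c)\equiv_{q+2k+t}(\cl^{kt}(\bar a'),\bar c'). \]
Since $\bar c\subseteq\cl^t(\bar a)$, \ref{closure}(3) gives
$\bar c'\subseteq\cl^t(\bar a')$. By \ref{closure}(2), the two displayed
graphs contain $\cl^k(\bar c)$ and $\cl^k(\bar c')$ respectively. So
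\ref{closure}(4) gives
\[ (\cl^k(\bar c),\bar c)\equiv_{q+k}(\cl^k(\bar c'),\bar c').
\tag*{$(*)_1$} \]

Let $(H,\bar c^*b^*)$ be the representative of $(G[A\cup B],\bar cb)$. Both
$\bar c^*$ and $\bar c'$ satisfy the same atomic formulas as $\bar c$, so
$\bar c^*\mapsto\bar c'$ is an embedding. Extend it to an embedding $g$ of $H$
into $G'$ as in $\Ext_k(H,\bar c^*)$. Let $X'$ be the range of $g$, and let
$b'=g(b^*)$. Then
\[ (A\cup B,\bar cb)\equiv_{q+k}(X',\bar c'b'). \tag*{$(*)_2$} \]

Claim \ref{amalgam} applies to both $X$ and $X'$. So $(*)_1$, $(*)_2$ and
\ref{games}(3) yield
\[ (\cl^k(X),\bar ab)\equiv_{q+k}(\cl^k(X'),\bar a'b'). \]
As $\bar ab\subseteq X$ and $\bar a'b'\subseteq X'$, \ref{closure}(4) gives
$(\cl^k(\bar ab),\bar ab)\equiv_q(\cl^k(\bar a'b'),\bar a'b')$. By the
induction hypothesis, $G'\models\psi(\bar a',b')$.
\end{proof}

\begin{conclusion}\label{complete}
A sentence $\varphi$ has the same truth value in all finite graphs satisfying
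$\Sigma_\varphi$.
\end{conclusion}

\begin{proof}
Apply \ref{qe} to the empty tuples, whose closures are empty.
\end{proof}

\section{The extension axioms in the random graph}

\begin{context}
From now on $G_n$ is as in Theorem \ref{main}. A graph $F$ with
$V(F)\subseteq[n]$ \emph{occurs} if it is a subgraph of $G_n$. The
\emph{length} of an edge $uv$ is $|u-v|$, and $\Lambda(F)$ is the product of
the lengths of the edges of $F$.
\end{context}

\begin{fact}\label{tools}\
\begin{enumerate}
\item (Harris \cite{Ha}.) Suppose edges are drawn independently, and each of
the events $D_1,\ldots,D_j$ is preserved by deleting edges. Then
$\Prob(\bigcap D_i)\ge\prod\Prob(D_i)$.
\item (Paley--Zygmund.) If $Z\ge0$ and $0<\Exp Z^2<\infty$, then
\[ \Prob(Z\ge\tfrac12\Exp Z)\ge\frac{(\Exp Z)^2}{4\,\Exp Z^2}. \]
\end{enumerate}
\end{fact}

\begin{lemma}\label{sum}
Let $0<\beta<\gamma$ and $h\ge1$. There is $C=C(\beta,\gamma,h)$ such that for
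all $n$ and all nonempty $S\subseteq[n]$ with $|S|\le h$,
\[ \sum_F\Lambda(F)^{-\gamma}\le C. \]
Here $F$ ranges over the graphs with $V(F)\subseteq[n]$ and $|F|\le h$ that
are $\beta$-rigid over $S$.
\end{lemma}

\begin{proof}
Given $F$, identify $S$ to one point. By \ref{basic}(2) the resulting
multigraph is connected. Form a spanning tree $T$ of it by Kruskal's rule: go
through the edges in order of increasing length, keeping those that close no
cycle. We regard $T$ as a set of edges of $F$.

For real $x\ge1$, the edges of $F$ of length at most $x$ and the edges of $T$
of length at most $x$ determine the same components of the multigraph. These
components give a partition of $F$ over $S$. It has as many blocks as $T$ has
edges longer than $x$, and all its crossing edges are longer than $x$. Hence
\[ \#\{\text{edges of $T$ longer than }x\}\le
\beta\cdot\#\{\text{edges of $F$ longer than }x\}. \]
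Integrating against $dx/x$ over $[1,\infty)$ gives
$\log\Lambda(T)\le\beta\log\Lambda(F)$. Therefore
$\Lambda(F)^{-\gamma}\le\Lambda(T)^{-\gamma/\beta}$.

The vertices of $F$ lie in $S$ or on $T$, so the number of graphs $F$ giving
the same $T$ is bounded in terms of $h$. Each $T$ can be grown from $S$ in at
most $h$ steps, each joining a new vertex to one of at most $2h$ old ones. So
\[ \sum_T\Lambda(T)^{-\gamma/\beta}\le
\sum_{j=0}^h\Bigl(4h\sum_{d\ge1}d^{-\gamma/\beta}\Bigr)^j, \]
which is finite because $\gamma/\beta>1$.
\end{proof}

\begin{lemma}\label{axioms}
Each axiom $\Ext_k(H,A)$ holds in $G_n$ with probability tending to $1$.
\end{lemma}

\begin{proof}
Fix a safe partition of $H$ with root $A$, blocks $B_1,\ldots,B_r$ and $e$
crossing edges. Let $B=\bigcup B_i$. We may assume $r\ge1$, since otherwise
the axiom is trivial.

Fix an injection $f:A\to[n]$. For an injection $g:V(H)\to[n]$ extending $f$,
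let $S_g$ be its range, and let $E_g$ be the image of the set of edges of $H$
not inside $A$. Call $g$ \emph{present} if all of $E_g$ lies in $G_n$. Call it
\emph{good} if, in addition, every edge of $G_n$ from $g(B)$ to $\cl^k(S_g)$
belongs to $E_g$. When $f$ is an embedding, a good $g$ is as the axiom
requires. There are at most $n^{|A|}$ choices of $f$, so it suffices to prove
\[ \Prob(\text{no $g$ is good})=o(n^{-|A|}). \tag*{$(*)_0$} \]
Throughout, $n$ is large, and estimates are uniform in $f$ and in the
intervals and maps chosen below.

Put $\beta=\beta_{k+1}$ and $\vep=(\alpha-\beta)/3$. Then
$p_d=O(d^{-\beta-2\vep})$, so for graphs $F$ of bounded size
\[ \Prob(F\text{ occurs})=O\bigl(\Lambda(F)^{-\beta-2\vep}\bigr).
\tag*{$(*)_1$} \]

\smallskip\noindent\emph{Step 1: Placements.} Let
\[ M=\lceil\log^2n\rceil,\qquad
L=\Bigl\lfloor\frac{n}{(2r+1)(M+|A|)}\Bigr\rfloor=n^{1-o(1)}. \]
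Choose $M$ disjoint intervals in $[n]\setminus f(A)$, each of $(2r+1)L$
points. Cut each such interval $I$ into $2r+1$ consecutive segments of $L$
points. In segment number $2i$, fix $\lfloor L/((k+1)|B|)\rfloor$ injections
of $B_i$ whose ranges are disjoint arithmetic progressions of difference
$k+1$. A \emph{placement in $I$} is an extension $g$ of $f$ that uses one of
these injections for each block. Thus $g(B_i)$ is at distance more than $L$
from the other $g(B_j)$ and from $[n]\setminus I$.

The image of an edge inside a block has bounded length, at least $2$, so its
probability is bounded away from $0$. The image of a crossing edge has
probability $n^{-\alpha+o(1)}$. Hence the number $Y_I$ of present placements
in $I$ has mean $\mu_I=n^{r-\alpha e+o(1)}$.

For a set $J$ of blocks, let $e_J$ count the crossing edges inside the union
of $A$ and these blocks. There are $n^{2r-|J|+o(1)}$ pairs of placements in
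$I$ that agree on exactly the blocks in $J$. Both members of such a pair are
present with probability $n^{-\alpha(2e-e_J)+o(1)}$, and for $J=\emptyset$ the
two events are independent. By safety,
\[ \Exp Y_I^2\le\mu_I^2\Bigl(1+\sum_{J\ne\emptyset}
n^{-(|J|-\alpha e_J)+o(1)}\Bigr)\le2\mu_I^2. \tag*{$(*)_2$} \]

\smallskip\noindent\emph{Step 2: Obstructions.} Let $g$ be a placement in $I$.
An \emph{obstruction} to $g$ is a connected graph $F$ with $V(F)\subseteq[n]$
and $2\le|F|\le k+1$ which meets $g(B)$, is rigid over $S_g$, and has no edge
in $E_g$. It is \emph{local} if $V(F)\subseteq I$.
\begin{enumerate}
\item[$(*)_3$] If $g$ is present but not good, some obstruction to $g$ occurs.
\end{enumerate}
Indeed, $G_n$ has an edge $uv\notin E_g$ with $u\in g(B)$ and
$v\in\cl^k(S_g)$. Take a subgraph witnessing $v\in\cl^k(S_g)$, add $u$ and
$uv$, delete the edges of $E_g$, and pass to the component of $u$. By
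\ref{basic}(2) this is an obstruction.
\begin{enumerate}
\item[$(*)_4$] Every obstruction has an edge of length at least $2$. A
nonlocal one has an edge of length at least $L/k$ with an end in $I$.
\end{enumerate}
If all lengths were $1$, then $F$ would be a path on at most $k+1$ consecutive
integers, and so would meet $S_g$ in just one vertex. An end of the path
outside $S_g$, taken as the only block, would give weight $1-\alpha>0$,
contrary to rigidity. For the second assertion, follow a path in $F$ from
$g(B)$ until it first leaves $I$. It covers a distance greater than $L$ in at
most $k$ steps.

\smallskip\noindent\emph{Step 3: Local obstructions.} By $(*)_4$, each
obstruction occurs with probability at most $\rho=\max_{d\ge2}p_d<1$.
Obstructions to $g$ are $\beta$-rigid over $S_g$, so the sum of their
probabilities is $O(1)$, by $(*)_1$ and Lemma \ref{sum}. For $0\le x\le\rho$
we have $1-x\ge\exp(-x/(1-\rho))$. Harris's inequality therefore gives a
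constant $c\in(0,1)$ with
\[ \Prob(\text{no local obstruction to $g$ occurs})\ge c. \]
This event does not involve $E_g$, so it is independent of $g$ being present.
Call $g$ \emph{clean} if both events hold. The number $Z_I$ of clean
placements in $I$ satisfies $\Exp Z_I\ge c\mu_I$ and $Z_I\le Y_I$.

Call $I$ \emph{rich} if $Z_I\ge c\mu_I/2$. By $(*)_2$ and \ref{tools}(2), $I$
is rich with probability at least $c^2/8$. This event depends only on pairs
with one end in $I$ and the other in $I\cup f(A)$, so the $M$ intervals are
rich independently. Fix an integer $s$ with $\vep s>|A|$. Then
\[ \begin{split}
\Prob(\text{fewer than $2s$ intervals are rich})
&\le M^{2s}(1-c^2/8)^{M-2s}\\
&=o(n^{-|A|}).
\end{split} \tag*{$(*)_5$} \]

\smallskip\noindent\emph{Step 4: Nonlocal obstructions.} Fix distinct
intervals $I_1,\ldots,I_{2s}$ from our list. Let $W$ count the tuples
$(g_1,\ldots,g_{2s})$ in which each $g_i$ is a present placement in $I_i$ to
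which a nonlocal obstruction occurs.

Fix a tuple of placements, and put $S=\bigcup S_{g_i}$ and
$E=\bigcup E_{g_i}$. If the tuple is counted by $W$, choose an occurring
nonlocal obstruction to each $g_i$, take their union, and delete the edges of
$E$. The resulting graph $F$ occurs, has at most $2s(k+1)$ vertices, and is
$\beta$-rigid over $S$ by \ref{basic}.

By $(*)_4$, the $i$th obstruction has an edge of length at least $L/k$ with an
end in $I_i$. This edge is not in $E_{g_i}$, by the definition of obstruction.
It is not in $E_{g_j}$ for $j\ne i$, since $S_{g_j}$ misses $I_i$. So it
belongs to $F$. An edge has ends in at most two intervals, so $F$ has at least
$s$ such edges, and $\Lambda(F)\ge(L/k)^s$.

By $(*)_1$ and Lemma \ref{sum}, the probability that some $F$ with these
properties occurs is at most
\[ O\Bigl((L/k)^{-\vep s}\sum_F\Lambda(F)^{-\beta-\vep}\Bigr)
=O(L^{-\vep s}). \]
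This event does not involve $E$, and the sets $E_{g_i}$ are pairwise disjoint.
Summing over all tuples, we get
\[ \Exp W=O(L^{-\vep s})\prod_i\mu_{I_i}. \]

If all the $I_i$ are rich and no placement is good, then by $(*)_3$ every
tuple of clean placements is counted, so $W\ge(c/2)^{2s}\prod_i\mu_{I_i}$. By
Markov's inequality this has probability $O(L^{-\vep s})$. Summing over the
choices of $I_1,\ldots,I_{2s}$ gives
\[ O(M^{2s}L^{-\vep s})\le n^{-\vep s+o(1)}=o(n^{-|A|}). \]
Together with $(*)_5$, this proves $(*)_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The finite set $\Sigma_\varphi$ was chosen from $\varphi$ and $\alpha$ alone.
By Lemma \ref{axioms}, $G_n$ satisfies it with probability tending to $1$. By
Conclusion \ref{complete}, all finite graphs that satisfy it agree on
$\varphi$.
\end{proof}

\end{document}
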